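\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\HG}{H^{\mathrm G}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Ising spin glasses never trivialize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong external field leaves a spherical spin glass with a single local minimum. For Ising spin glasses, McKenna and Wu showed that the expected number of local minima stays exponentially large in every field, and left open what happens in a typical sample. We prove that every Ising mixed $p$-spin model, in every external field, has exponentially many gapped states with probability exponentially close to one. Such states occur at energies per spin arbitrarily close to that of the ground state. In strong fields, the quenched complexity matches the annealed one up to a power of the field. We deduce that low-temperature Glauber dynamics mixes exponentially slowly for every mixture and field, and that some gapped states survive a perturbation of the disorder of order one. The proof combines the scarcity of weak local fields in the ground state with Hardy's inequality.
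\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and main results}

\subsection{Overview}
A spin glass is expected to have exponentially many metastable states. For Ising spins, the evidence comes mostly from computing the expected number of local minima. An expectation can be dominated by rare samples, so it does not show that a given sample has more than one local minimum, or that any local minimum is stable enough to trap a dynamics. We show that typical samples have exponentially many deep local minima in every Ising mixed $p$-spin model.

\subsection{Annealed vs.\ quenched complexity}
Let $H_N$ be a mixed $p$-spin Hamiltonian on $\{-1,+1\}^N$ with mixture $\xi$ and external field $h$; see \eqref{eq:model}. A configuration is \emph{$\gamma$-gapped} if every single spin flip raises its energy by at least $\gamma$. Let $\cN_N$ be the number of local minima, which is the case $\gamma=0$. The annealed complexity is the limit of $N^{-1}\log\E\cN_N$, and the quenched complexity is the asymptotic value of $N^{-1}\E\log\cN_N$.

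McKenna and Wu \cite{MW} computed the annealed complexity of $\gamma$-gapped states. They found that it is positive for every $h$ when $\gamma$ is small enough. Spherical models behave differently: above a critical field only two critical points remain \cite{BCNS}, a transition called topological trivialization. Two questions are left open in \cite[Remarks 3.3 and 3.6]{MW}. Does the quenched complexity of an Ising model vanish in a strong field? Do gapped states exist in the presence of a field? We prove that the answers are no and yes.

\subsection{Main contributions}
The results below allow any mixture. Except for the estimate in strong fields, they also allow any $C^2$ potential in the magnetization. The statements about $H_N$ hold with probability at least $1-e^{-cN}$.

\begin{itemize}
\item \textbf{A general approach to quenched lower bounds.} For an arbitrary Hamiltonian in a Gaussian random field, one local minimum with few weak local fields forces exponentially many local minima (Theorem~\ref{thm:A}). Replacing the random field by spin glass interactions does not lower the exponential rate, and it opens a gap (Theorem~\ref{thm:B}).

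\item \textbf{Application to topological trivialization.} For every $\eta>0$ there is $\gamma>0$ such that exponentially many $\gamma$-gapped states have energy within $\eta N$ of the minimum (Theorem~\ref{thm:main}). In particular, the quenched complexity is positive in every field. For large $|h|$ it lies between $|h|^{-C}e^{-h^2/\xi'(1)}$ and $Ce^{-h^2/\xi'(1)}$ (Theorem~\ref{thm:strong}).

\item \textbf{Application to Glauber dynamics.} At low temperature, Glauber dynamics has exponentially many exponentially slow modes. In particular, its mixing time is exponential in $N$ (Theorem~\ref{thm:slow}).

\item \textbf{Application to disorder persistence.} Exponentially many configurations remain gapped for a time of order one when the couplings are continuously perturbed (Theorem~\ref{thm:persist}). In \cite{MW}, persistence is established in expectation.
\end{itemize}

We do not compute the quenched complexity or the largest attainable gap. The gap that we obtain is small.

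\subsection{Sketch of the general approach}
Suppose first that the Hamiltonian contains a Gaussian random field. Take a local minimum, and let $2\lambda_i\ge0$ be the cost of flipping its $i$th spin. Call $i$ \emph{soft} if $\lambda_i\le\eps$. If we change the field by at most $\eps$, and only at sites that are not soft, the configuration remains a local minimum.

Now fix a rule that selects one local minimum for each value of the field. Choose a random half of the sites, and let the field range over a small cube supported on them. Every selected configuration whose soft sites avoid this half is a local minimum throughout the cube. Avoidance costs a factor $2$ for each soft site. On the other hand, Hardy's inequality shows that a given configuration is selected on only a fraction $\exp(-c\sum_i\eps^2/(\lambda_i+\eps)^2)$ of the cube. We therefore find many local minima as soon as
\[
\sum_i\frac{\eps^2}{(\lambda_i+\eps)^2}\gg\#\{i:\lambda_i\le\eps\}.
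\]
For independent spins, both sides are of order $\eps N$. The ground state of a spin glass has a \emph{pseudogap}: only about $\eps^2N$ of its sites are soft. The left side is then about $\eps^2\log(1/\eps)N$, and the condition holds.

To treat the model of interest, we replace a small part of its interactions by a random field of the same local strength. A Gaussian interpolation shows that restoring the interactions can only increase a smoothed count of local minima. Finally, integration by parts bounds the force exerted by the stability constraints as long as the count is exponentially large. This lets us make the constraints exact and then raise them to a positive gap.

\subsection{Related work}

\subsubsection{Counting metastable states}
The annealed complexity of the Sherrington--Kirkpatrick (SK) model was found in \cite{BM,TE} and proved in \cite{ADLO}. In a field, Dean \cite{Dean} predicted that it never vanishes, and Roberts \cite{Rob} made a replica-symmetric quenched computation. The rigorous annealed theory for general mixtures is in \cite{MW}, whose setting we use.

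The closest existence results have no field and rely on second moments. Dandi, Gamarnik and Zdeborov\'a \cite{DGZ}, subject to numerically checked assumptions, located the threshold for SK configurations in which all but $o(N)$ spins are gapped. For small gaps their method reaches energies down to about $-0.672N$, while the ground state lies near $-0.763N$. Minzer, Sah and Sawhney \cite{MSS} treated the analogous problem on $G(N,1/2)$ with no exceptional vertices. In our states every spin is gapped.

\subsubsection{Gapped states and dynamics}
Sellke \cite{Sel} showed that gapped states force slow mixing in the zero-field SK model at low temperature, and we use his bottleneck argument. Ben Arous and Jagannath \cite{BJ} proved slow mixing under conditions on the overlap distribution. In the other direction, at each fixed temperature a large enough field makes SK Glauber dynamics mix in polynomial time \cite{BER}. Theorem~\ref{thm:slow} shows that no single field does so at all temperatures. Huang and Sellke \cite{HS} proved that low-degree algorithms cannot find gapped states of the SK model.

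\subsubsection{Sources of the method}
The pseudogap, and the stability argument behind Lemma~\ref{lem:pseudo}, come from the physics literature \cite{TAP,PP}; see the review \cite{MuW}. Our use of site permutations in that lemma was prompted by their role in \cite{BCHIM}. Hiding a small set of coordinates inside a random set is an idea from the theory of random restrictions, as in \cite{LWZ}. The interpolation uses Talagrand's positivity principle in the form given by Panchenko \cite{Pan}.

\subsection{Organization of the paper}
Section~\ref{sec:general} contains the two general theorems. Sections~\ref{sec:triv}, \ref{sec:slow} and \ref{sec:persist} apply them to trivialization, Glauber dynamics and disorder persistence.

\section{The general method}\label{sec:general}

\subsection{The general setting}
For $\sigma\in\{-1,+1\}^N$ and $T\subseteq[N]$, let $\sigma^T$ be $\sigma$ with the spins in $T$ flipped. The \emph{local fields} of a function $H:\{-1,+1\}^N\to\R$ are
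\[
\lambda_i(\sigma)=\tfrac12\big[H(\sigma^{\{i\}})-H(\sigma)\big].
\]
Thus $\sigma$ is $\gamma$-gapped when $\min_i\lambda_i(\sigma)\ge\gamma/2$. We write $\cN(H,\gamma,\Omega)$ for the number of $\gamma$-gapped states of $H$ in a set $\Omega\subseteq\{-1,+1\}^N$. For a local minimum $\sigma$ and $\eps>0$, put
\[
F_\sigma(\eps)=\frac1N\#\{i:\lambda_i(\sigma)\le\eps\},\qquad
I_\sigma(\eps)=\frac1N\sum_{i=1}^N\frac1{\max(\lambda_i(\sigma),\eps)^2}.
\]
Throughout, $z$ is a standard Gaussian vector in $\R^N$, and $|\cdot|$ and $|\cdot|_1$ are the Euclidean and $\ell^1$ norms. Note that $\P(|z|^2>4N)\le e^{-N/2}$.

\begin{thm}\label{thm:A}
For all $\kappa,\iota>0$ there is $K\ge1$ with the following property. Let $\eps>0$, $s=\iota\eps^2/K$ and $N\ge N_0(\kappa,\iota,\eps)$. Let $H^0$ be any deterministic function, let $\Omega$ be any deterministic set, and put $H(\sigma)=H^0(\sigma)-\kappa z\cdot\sigma$. With probability at least $1-e^{-sN}$, if $\Omega$ contains a local minimum $\sigma$ of $H$ with
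\begin{equation}\label{eq:crit}
I_\sigma(\eps)\ge\max\{\iota,\ K F_\sigma(\eps)/\eps^2\},
\end{equation}
then $\cN(H,0,\Omega)>e^{sN}$.
\end{thm}

The Gaussian part of the mixed $p$-spin Hamiltonian is
\[
\HG(\sigma)=\sum_{I\subseteq[N],\,|I|\ge2}c_IJ_I\sigma_I,\qquad
c_I=\beta_{|I|}N^{-(|I|-1)/2},\qquad \sigma_I=\prod_{i\in I}\sigma_i,
\]
where the $J_I$ are independent standard Gaussians. We assume that the mixture $\xi(q)=\sum_{p\ge2}\beta_p^2q^p/p!$ is nonzero and has radius of convergence greater than one. Set $a=\xi'(1)$ and $b=\xi''(1)$.

\begin{thm}\label{thm:B}
For every $\xi$ and $0<s'<s$ there are $\gamma,c>0$ and $N_0$ such that, for $N\ge N_0$ and all deterministic $H^0$ and $\Omega$,
\[
\P\big(\cN(H^0-\sqrt a\,z\cdot\sigma,0,\Omega)\ge e^{sN}\big)\ge\tfrac12
\]
implies
\[
\P\big(\cN(H^0+\HG,\gamma,\Omega)\ge e^{s'N}\big)\ge1-e^{-cN}.
\]
\end{thm}

We record some facts for later use. The local fields of $\HG$ are $G_i(\sigma)=-\sum_{I\ni i}c_IJ_I\sigma_I$. Their covariance is $\Gamma_{ij}(\sigma,\tau)=\E G_i(\sigma)G_j(\tau)=\sum_{I\supseteq\{i,j\}}c_I^2\sigma_I\tau_I$. As in \cite{MW},
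\begin{equation}\label{eq:cov}
\Gamma(\sigma,\sigma)=a_N\mathrm{Id}+b_N\one\one^{\mathsf T},\qquad a-C/N\le a_N\le a_N+b_N\le a,\qquad b_N\le b/N.
\end{equation}
Let $R=\sigma\cdot\tau/N$. For $i\ne j$ we have $|\Gamma_{ij}(\sigma,\tau)|\le b_N$. Comparing sums over distinct indices with unrestricted sums gives $|\Gamma_{ii}(\sigma,\tau)-\xi'(R)\sigma_i\tau_i|\le C/N$. Hence, for vectors $\phi,x$ with nonnegative entries,
\begin{equation}\label{eq:cross}
\phi\cdot\Gamma(\sigma,\tau)x\le\xi'(R)\sum_i\sigma_i\tau_i\phi_ix_i+b_N|\phi|_1|x|_1+\frac CN\,\phi\cdot x.
\end{equation}
Since $\Gamma(\sigma,\sigma)$ has operator norm at most $a+b$, bounding a maximum by a sum gives
\begin{equation}\label{eq:max}
\E\exp\Big(\frac{\max_\sigma|G(\sigma)|^2}{4(a+b)}\Big)\le4^N.
\end{equation}
Finally, an $L$-Lipschitz function $f$ of a standard Gaussian vector satisfies
\begin{equation}\label{eq:conc}
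\E e^{u(f-\E f)}\le e^{u^2L^2/2}\qquad(u\in\R).
\end{equation}
By the Bakry--\'Emery criterion, \eqref{eq:conc} also holds for the Gaussian measure conditioned on a convex set of positive measure; see \cite[Chapter 5]{Led}.

\subsection{Proof of Theorem~\ref{thm:A}}
The first lemma measures how much a function supported on a half-line loses when it is averaged over a small perturbation.

\begin{lem}\label{lem:hardy}
Let $\delta>0$, $L\ge1$ and $c_L=e^{-2L^2}/16$. Let $D\subset\R$ be a closed half-line, and let $d(y)$ be the distance from $y$ to its endpoint. Set
\[
W_D(y)=c_L\delta^2\Big[\frac1{(d(y)+\delta)^2}-\frac{(1+|y|)^2}{L^2}\Big].
\]
Let $y\in\R^n$ be standard Gaussian, let $\zeta$ be independent and uniform in $\{-1,+1\}^n$, and put $Y=y+\delta\zeta/2$. If $f$ is square integrable and vanishes outside a product $D_1\times\dots\times D_n$ of closed half-lines, then
\[
\E\big[\E[f(y)\mid Y]^2\big]\le\E\Big[f(y)^2\exp\Big(-\sum_{i}W_{D_i}(y_i)\Big)\Big].
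\]
\end{lem}

\begin{proof}
The claim says that $f\mapsto\E[f\mid Y]$ is a contraction between two $L^2$ spaces with product weights. A tensor product of Hilbert space contractions is a contraction, so we may take $n=1$. By symmetry we may take $D=[y_0,\infty)$. With $\varphi$ the Gaussian density,
\begin{equation}\label{eq:dirichlet}
\E f(y)^2-\E\big[\E[f(y)\mid Y]^2\big]
=\frac12\int\frac{\varphi(u)\varphi(u-\delta)}{\varphi(u)+\varphi(u-\delta)}\big(f(u)-f(u-\delta)\big)^2\,du.
\end{equation}
Since $1-W_D\le e^{-W_D}$, it is enough to bound \eqref{eq:dirichlet} below by $\E[W_Df^2]$. This is clear if $W_D<0$ on $D$. Otherwise let $u_1$ be the largest point of $D$ where $W_D\ge0$. The interval $[y_0-\delta,u_1]$ has length $r\le L/(1+|u_1|)$. On it, $u^2/2$ varies by at most $r(|u_1|+r)\le2L^2$. So if $\varphi^*$ is the maximum of $\varphi$ there, \eqref{eq:dirichlet} is at least
\[
\tfrac14e^{-2L^2}\varphi^*\int_{y_0}^{u_1}\big(f(u)-f(u-\delta)\big)^2\,du.
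\]
The discrete Hardy inequality \cite[Theorem 326]{HLP} states that $\sum_{j=1}^m(f_j-f_{j-1})^2\ge\frac14\sum_{j=1}^mf_j^2/j^2$ when $f_0=0$. Apply it to $f_j=f(y_0+w+(j-1)\delta)$ and integrate over $w\in[0,\delta)$. At the $j$th point, $j\le(d+\delta)/\delta$. Therefore \eqref{eq:dirichlet} is at least
\[
c_L\int_{y_0}^{u_1}\frac{\delta^2}{(d(u)+\delta)^2}f(u)^2\varphi(u)\,du\ge\E[W_Df^2].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $L\ge1$ with $L^2\ge640/(\iota\kappa^2)$. Set $c_*=c_L/32$, $K=12/c_*$ and $\delta=\eps/\kappa$. Let $\cE$ be the event that $\Omega$ contains a local minimum satisfying \eqref{eq:crit} and that $\cN(H,0,\Omega)\le e^{sN}$. On $\cE$, let $\sigma^\circ$ be the first such local minimum in lexicographic order, and put
\[
w_i=\frac{\eps^2}{\max(\lambda_i(\sigma^\circ),\eps)^2},\qquad S=\{i:\lambda_i(\sigma^\circ)\le\eps\}.
\]
Let $\cE_n$ be the part of $\cE$ where $\lfloor\sum_iw_i\rfloor=n$. By \eqref{eq:crit}, for large $N$ we need only consider $\iota\eps^2N/2\le n\le N$. Then $sN\le2n/K$, and $|S|\le2n/K$ on $\cE_n$.

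\emph{Step 1: avoiding the soft sites.} Let $A$ be an independent, uniformly random subset of $[N]$, and define
\[
\cA=\cE_n\cap\Big\{A\cap S=\varnothing,\ \ \sum_{i\in A}w_i\ge n/4,\ \ |z|^2\le4N\Big\}.
\]
Given $z\in\cE_n$ and $A\cap S=\varnothing$, the set $A$ is a uniform subset of $S^c$. By symmetry, with probability at least $1/2$ it carries at least half of $\sum_{i\notin S}w_i\ge n/2$. Hence
\begin{equation}\label{eq:lowerA}
\P(\cA)\ge2^{-1-2n/K}\,\P(\cE_n)-e^{-N/2}.
\end{equation}

\emph{Step 2: few configurations are selected in each cube.} Let $\zeta_i$ be independent uniform signs. Let $\cF$ be generated by $A$, $(z_i)_{i\notin A}$ and $(z_i+\delta\zeta_i/2)_{i\in A}$. Given $\cF$, the vector $z$ is a vertex of a cube of side $\delta$ in the coordinates of $A$. For each $\sigma$, the local field $\lambda_i(\sigma)$ is a constant plus $\kappa\sigma_iz_i$. So it varies by at most $\eps$ over the cube, and it is constant if $i\notin A$.

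Put $\cA_\sigma=\cA\cap\{\sigma^\circ=\sigma\}$. If $\cA_\sigma$ holds at one vertex, then $\sigma$ is a local minimum at every vertex. At a vertex where $\cA$ holds there are at most $e^{sN}$ local minima in $\Omega$. Thus $\P(\cA_\sigma\mid\cF)>0$ for at most $e^{sN}$ configurations $\sigma$. Two applications of Cauchy--Schwarz give
\begin{equation}\label{eq:CS}
\P(\cA)^2\le\E\big[\P(\cA\mid\cF)^2\big]\le e^{sN}\sum_\sigma\E\big[\P(\cA_\sigma\mid\cF)^2\big].
\end{equation}

\emph{Step 3: each configuration is rarely selected.} Fix $\sigma$, $A$ and $(z_i)_{i\notin A}$. Apply Lemma~\ref{lem:hardy} to the indicator of $\cA_\sigma$, with $D_i=\{z_i:\lambda_i(\sigma)\ge0\}$ for $i\in A$. The distance from $z_i$ to the endpoint is $\lambda_i(\sigma)/\kappa$. On $\cA_\sigma$ we have $\sum_i(1+|z_i|)^2\le10N$, so
\[
\sum_{i\in A}W_{D_i}(z_i)\ge c_L\Big[\frac14\sum_{i\in A}w_i-\frac{10\eps^2N}{\kappa^2L^2}\Big]
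\ge c_L\Big[\frac n{16}-\frac{20n}{\iota\kappa^2L^2}\Big]\ge c_*n.
\]
Hence $\E[\P(\cA_\sigma\mid\cF)^2]\le e^{-c_*n}\P(\cA_\sigma)$, and \eqref{eq:CS} yields $\P(\cA)\le e^{sN-c_*n}$. By \eqref{eq:lowerA},
\[
\P(\cE_n)\le4e^{(4/K-c_*)n}=4e^{-8n/K}\le4e^{-4sN}.
\]
Summing over $n$ gives $\P(\cE)\le e^{-sN}$ for large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
We work with a smoothed count. Let $v(y)=\int_{-\infty}^y\log(1+e^u)\,du$. Then
\[
0<v''\le\min(1,v'),\qquad y\le v'(y),\qquad (v')^2\le2v,\qquad v(y)\le e^y.
\]
For a steepness $\Lambda\ge1$ and a level $r\in\R$, define on $\R^N$
\[
U(\lambda)=-\sum_iv\big(\Lambda(r-\lambda_i)\big),\qquad x=\nabla U.
\]
The entries of $x$ are positive, $\nabla^2U$ is diagonal, and
\begin{equation}\label{eq:U}
|\partial_{ii}U|\le\min(\Lambda^2,\Lambda x_i),\quad |x|^2\le2\Lambda^2|U|,\quad
\partial_rU=-|x|_1,\quad \partial_\Lambda U\ge-|x|^2/\Lambda^3.
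\end{equation}
Fix $s'>0$, a nonempty set $\Omega$, and arbitrary deterministic vectors $\lambda^0(\sigma)\in\R^N$. For a family $X=(X(\sigma))_{\sigma}$ of vectors, write $U_\sigma$ and $x(\sigma)$ for the values of $U$ and $x$ at $\lambda^0(\sigma)+X(\sigma)$. Put
\[
Z=Z_{\Lambda,r}(X)=e^{s'N}+\sum_{\sigma\in\Omega}e^{U_\sigma}.
\]
Let $\ip{\cdot}$ denote summation against the weights $e^{U_\sigma}/Z$, or against their product for functions of two configurations $\sigma,\tau$. These weights have total mass at most one.

Configurations with $|U_\sigma|\ge2N$ contribute at most $2^Ne^{-N}\le1$ to $\ip{|U|}$. So $\ip{|U|}\le2N+1$ and $\ip{|x|^2}\le6\Lambda^2N$. Let $G'_i(\sigma)=\sqrt a\,\sigma_iz_i$ be the local fields of the random field term. By \eqref{eq:cov},
\begin{equation}\label{eq:lip}
\log Z(G)\text{ and }\log Z(G')\text{ are $C\Lambda\sqrt N$-Lipschitz in $J$ and $z$, respectively.}
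\end{equation}

We use the following form of the positivity principle \cite[Theorem 1]{Pan}. For each $\eps>0$ there is $C_\eps<\infty$, independent of $N$, and there is a random function $\mathfrak g$ on the unit sphere of $\R^N$, with two properties. First, $\mathfrak g$ is a mixture of centered Gaussian processes with variances at most $C_\eps$. Second, for every probability measure $\nu$ on the sphere, the probability measure $\nu_{\mathfrak g}\propto e^{\mathfrak g}\nu$ satisfies
\begin{equation}\label{eq:pos}
\E\,\nu_{\mathfrak g}^{\otimes2}\{(e,e'):e\cdot e'\le-\eps\}\le\eps.
\end{equation}

\begin{lem}\label{lem:compare}
For fixed $\xi$ and $\Lambda$, we have $\E\log Z(G)\ge\E\log Z(G')-o(N)$, uniformly in $r$, $\Omega$ and $\lambda^0$.
\end{lem}

\begin{proof}
Here $C$ depends only on $\xi$ and $\Lambda$. Fix an integer $n$, and let $N$ be large. Write each of $G$ and $G'$ as $n^{-1/2}$ times a sum of $n$ independent copies, and exchange the copies one at a time. The other copies can be absorbed into $\lambda^0$. It therefore suffices to prove
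\begin{equation}\label{eq:swap}
\E\log Z(G/\sqrt n)-\E\log Z(G'/\sqrt n)\ge-CNn^{-3/2}-O_n(1)
\end{equation}
uniformly in $\lambda^0$, and then to let $n\to\infty$ after $N\to\infty$.

Let $x^0(\sigma)=\nabla U(\lambda^0(\sigma))$, and let $e(\sigma)$ be the unit vector in the direction of $(\sigma_ix^0_i(\sigma))_i$. Take an independent $\mathfrak g$ as above with $\eps=1/n$. In the rest of this proof, multiply each term $e^{U_\sigma}$ in $Z$ and $\ip\cdot$ by $e^{\mathfrak g(e(\sigma))}$. By Jensen's inequality in both directions, this changes $\E\log Z$ by $O_n(1)$. Let $\mathfrak g^*=\max_\sigma|\mathfrak g(e(\sigma))|$, so that $\E(\mathfrak g^*)^2=O_n(N)$. The argument before \eqref{eq:lip} now gives $\ip{|U|}\le2N+2\mathfrak g^*+1$. Hence
\begin{equation}\label{eq:x4}
\E\big[\ip{|x|^2}^2\big]\le CN^2.
\end{equation}

For $u\in[0,1]$ let $X_u=(\sqrt u\,G+\sqrt{1-u}\,G')/\sqrt n$, and put $Q=\sum_i\sigma_i\tau_ix_i(\sigma)x_i(\tau)$. Gaussian integration by parts gives
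\begin{align*}
2n\frac{d}{du}\E\log Z(X_u)
={}&\E\big\langle\operatorname{tr}\big[(\Gamma(\sigma,\sigma)-a\,\mathrm{Id})(\nabla^2U+xx^{\mathsf T})\big]\big\rangle\\
&-\E\big\langle x(\sigma)\cdot\Gamma(\sigma,\tau)x(\tau)-aQ\big\rangle.
\end{align*}
By \eqref{eq:cov}, \eqref{eq:cross}, \eqref{eq:U} and \eqref{eq:x4}, the right side is at least
\[
b_N\E\big[\ip{|x|_1^2}-\ip{|x|_1}^2\big]+\E\ip{(a-\xi'(R))Q}-C\ge-2a\,\E\ip{Q_-}-C.
\]
Here $Q_-=\max(-Q,0)$, and we used $0\le a-\xi'(R)\le2a$.

It remains to bound $\E\ip{Q_-}$. Let $B=\Lambda^2\max_\sigma|X_u(\sigma)|$. Then $|x-x^0|\le B$ by \eqref{eq:U}, and $\E B^4\le CN^2/n^2$ by \eqref{eq:max}. In particular \eqref{eq:x4} also holds for $x^0$. Moreover,
\[
Q_-\le B\big(|x(\sigma)|+|x(\tau)|+B\big)
+|x^0(\sigma)||x^0(\tau)|\Big(\frac1n+\one\{e(\sigma)\cdot e(\tau)\le-1/n\}\Big).
\]
Applying \eqref{eq:pos} conditionally on $X_u$ shows that the indicator has $\E\ip\cdot$-average at most $1/n$. Cauchy--Schwarz now gives $\E\ip{Q_-}\le CN/\sqrt n$. Integrating over $u$ proves \eqref{eq:swap}.
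\end{proof}

The next proposition passes from the smoothed count to exact constraints with a gap.

\begin{prop}\label{prop:hard}
For every $\xi$ and $0<s'<s$ there are $r_0>0$ and $\Lambda_0\ge1$ with the following property. For each $\Lambda\ge\Lambda_0$ there is $c>0$ such that, for large $N$ and uniformly in $\Omega$ and $\lambda^0$, if $\E\log Z_{\Lambda,-r_0}(G)\ge sN$, then
\[
\P\Big(\#\big\{\sigma\in\Omega:\lambda^0_i(\sigma)+G_i(\sigma)\ge r_0\text{ for all }i\big\}\ge e^{s'N}\Big)\ge1-e^{-cN}.
\]
\end{prop}

\begin{proof}
Here $C$ depends only on $\xi$ and $s'$. Every weight $e^{U_\sigma}/Z$ is at most $e^{-s'N}$. Choose $\chi>0$ so small that, for each $\tau$, at most $2e^{s'N/2}$ configurations $\sigma$ have $|R|>1-2\chi$. Then for large $N$,
\begin{equation}\label{eq:spread}
\sum_{\sigma\in\Omega}\frac{e^{U_\sigma}}Z\,|R(\sigma,\tau)|\le1-\chi\qquad\text{for every }\tau.
\end{equation}
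For $0<\theta\le a\chi/(4(a+b))$, define
\[
\Psi(\Lambda,r)=-\frac1{\theta N}\log\E Z_{\Lambda,r}(G)^{-\theta},
\]
and let $\widetilde\E$ be expectation with density $Z^{-\theta}/\E Z^{-\theta}$. This density is at most $2^{N+1}$. So \eqref{eq:max} and Jensen's inequality give $\widetilde\E\max_\sigma|G(\sigma)|^2\le CN$.

Let $\phi(\sigma)$ be either $\one$ or $x(\sigma)$. Integrating $G_i(\sigma)$ by parts against $\phi_i(\sigma)e^{U_\sigma}Z^{-1-\theta}$ and summing, we get
\begin{equation}\label{eq:virial}
\widetilde\E\ip{G\cdot\phi}=(a_N+b_N)\widetilde\E\Big\langle\sum_i\partial_i\phi_i\Big\rangle+\widetilde\E M,
\end{equation}
where
\[
M=\ip{\phi\cdot\Gamma(\sigma,\sigma)x}-(1+\theta)\ip{\phi(\sigma)\cdot\Gamma(\sigma,\tau)x(\tau)}.
\]
For both choices of $\phi$ we have
\begin{gather*}
\ip{\phi(\sigma)\cdot x(\tau)}\le\ip{\phi\cdot x},\qquad
\ip{|R|\,\phi(\sigma)\cdot x(\tau)}\le(1-\chi)\ip{\phi\cdot x},\\
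\ip{|\phi|_1}\ip{|x|_1}\le\ip{|\phi|_1|x|_1}\le N\ip{\phi\cdot x}.
\end{gather*}
For $\phi=\one$ these follow directly from \eqref{eq:spread} and the bound on the total mass. For $\phi=x$, use also $2x(\sigma)\cdot x(\tau)\le|x(\sigma)|^2+|x(\tau)|^2$ and Cauchy--Schwarz. Since $|\xi'(R)|\le a|R|$, it follows from \eqref{eq:cov} and \eqref{eq:cross} that, for large $N$,
\[
M\ge\big[a-(1+\theta)a(1-\chi)-\theta b-C/N\big]\ip{\phi\cdot x}\ge\frac{a\chi}2\ip{\phi\cdot x}.
\]
Taking $\phi=\one$ in \eqref{eq:virial} gives $\widetilde\E\ip{|x|_1}\le CN$. Taking $\phi=x$ and using $|\partial_ix_i|\le\Lambda x_i$ gives
\[
\frac{a\chi}2\widetilde\E\ip{|x|^2}\le C\Lambda N+\big(CN\,\widetilde\E\ip{|x|^2}\big)^{1/2},
\]
so $\widetilde\E\ip{|x|^2}\le C\Lambda N$. By \eqref{eq:U}, for all $\Lambda\ge1$ and $r\in\R$,
\[
\partial_r\Psi=\frac1N\widetilde\E\ip{\partial_rU}\ge-C,\qquad
\partial_\Lambda\Psi=\frac1N\widetilde\E\ip{\partial_\Lambda U}\ge-\frac C{\Lambda^2}.
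\]
The hypothesis, \eqref{eq:lip} and \eqref{eq:conc} give $\Psi(\Lambda,-r_0)\ge s-C\Lambda^2\theta$. Hence, for every $\Lambda'\ge\Lambda$,
\[
\Psi(\Lambda',r_0)\ge s-C\big(r_0+\Lambda^{-1}+\Lambda^2\theta\big).
\]
Choose $r_0$ small and $\Lambda_0$ large, and then $\theta$ small in terms of $\Lambda$, so that the right side is at least $(s+s')/2$.

Let $\cN$ be the count in the statement. At fixed $N$, we have $\limsup_{\Lambda'\to\infty}Z_{\Lambda',r_0}\le e^{s'N}+\cN$. By Fatou's lemma, $\E(e^{s'N}+\cN)^{-\theta}\le e^{-\theta N(s+s')/2}$. Markov's inequality gives $\P(\cN<e^{s'N})\le2e^{-\theta N(s-s')/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\lambda^0$ be the local fields of $H^0$, and put $\delta=(s-s')/3$. Take $r_0$ and $\Lambda_0$ from Proposition~\ref{prop:hard} for the pair $s'<s'+\delta$. Fix $\Lambda\ge\Lambda_0$ with $e^{-\Lambda r_0}\le\delta$.

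When $X=G'$ and $r=-r_0$, every local minimum of $H^0-\sqrt a\,z\cdot\sigma$ has $U_\sigma\ge-\delta N$. So $\log Z_{\Lambda,-r_0}(G')\ge(s-\delta)N$ with probability at least $1/2$. By \eqref{eq:lip} and \eqref{eq:conc}, its mean is at least $(s-\delta)N-O(\sqrt N)$. Lemma~\ref{lem:compare} gives $\E\log Z_{\Lambda,-r_0}(G)\ge(s'+\delta)N$ for large $N$. Proposition~\ref{prop:hard} completes the proof with $\gamma=2r_0$.
\end{proof}

\section{Application I: Absence of topological trivialization}\label{sec:triv}

\subsection{Setting and main results}
From now on $V\in C^2([-1,1])$ and
\begin{equation}\label{eq:model}
H_N(\sigma)=\HG(\sigma)+NV(m(\sigma)),\qquad m(\sigma)=\frac1N\sum_i\sigma_i.
\end{equation}
An external field corresponds to $V(m)=hm$. As before, $\cN_N$ is the number of local minima of $H_N$. An event holds \emph{with overwhelming probability} if, for some $c>0$, its probability is at least $1-e^{-cN}$ for all large $N$.

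\begin{thm}\label{thm:main}
For every $\xi$, $V$ and $\eta>0$ there are $\gamma,s>0$ such that, with overwhelming probability, $H_N$ has at least $e^{sN}$ $\gamma$-gapped states $\sigma$ with $H_N(\sigma)\le\min H_N+\eta N$. In particular,
\[
\liminf_{N\to\infty}\frac1N\E\log\cN_N>0.
\]
\end{thm}

\begin{thm}\label{thm:strong}
For every $\xi$ there are $C$ and $h_0$ such that, if $V(m)=hm$ with $|h|\ge h_0$, then with overwhelming probability
\[
|h|^{-C}e^{-h^2/a}\le\frac1N\log\cN_N\le Ce^{-h^2/a}.
\]
\end{thm}

Both proofs use an auxiliary model. Fix $\alpha\in(0,1/2]$, and let $\widehat H^{\mathrm G}$ be a copy of $\HG$, with $\HG$, $\widehat H^{\mathrm G}$ and $z$ independent. Put
\[
H^0=\sqrt{1-\alpha}\,\HG+NV(m),\qquad H'=H^0-\sqrt{\alpha a}\,z\cdot\sigma.
\]
In this section we realize $H_N$ as $H^0+\sqrt\alpha\,\widehat H^{\mathrm G}$, which has the law \eqref{eq:model}. Let $\sigma^*$ be the almost surely unique ground state of $H'$. The quantities $F_{\sigma^*}$ and $I_{\sigma^*}$ refer to the local fields of $H'$. Finally, let
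\[
\Omega=\{\sigma:H^0(\sigma)\le\min H^0+4\sqrt{\alpha a}\,N\}.
\]
This set depends only on $H^0$, and it contains $\sigma^*$ whenever $|z|^2\le4N$.

\subsection{Establishing the pseudogap}
The interaction among a set $T$ of flipped spins is
\begin{equation}\label{eq:Delta}
\Delta_T(\sigma)=\HG(\sigma^T)-\HG(\sigma)-2\sum_{i\in T}G_i(\sigma)=\sum_Ic_IJ_I\sigma_I\,\psi(|I\cap T|),
\end{equation}
where $\psi(j)=(-1)^j-1+2j$. The corresponding quantity vanishes for a field term. For $NV(m)$, Taylor's theorem bounds its absolute value by $4\|V''\|_\infty|T|^2/N$.

\begin{lem}\label{lem:Delta}
There are $c,C>0$, depending only on $\xi$, such that the following hold for every $\sigma$.
\begin{enumerate}
\item If $w_T\ge0$ and $\pi_{ij}=\sum_{T\supseteq\{i,j\}}w_T$, then $\operatorname{Var}(\sum_Tw_T\Delta_T)\le CN^{-1}\sum_{i<j}\pi_{ij}^2$.
\item If $|S|=k$ with $C\le k\le N/2$, then $\E\min_{T\subseteq S}\Delta_T\le-ck^{3/2}/\sqrt N$.
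\end{enumerate}
\end{lem}

\begin{proof}
We have $0\le\psi(j)\le4\binom j2$. So the coefficient of $J_I$ in (1) has absolute value at most $4|c_I|\sum_{\{i,j\}\subseteq I}\pi_{ij}$, where the sum is over pairs. By Cauchy--Schwarz, the variance is at most
\[
16\sum_p\beta_p^2N^{1-p}\binom p2\binom{N-2}{p-2}\sum_{i<j}\pi_{ij}^2\le\frac CN\sum_{i<j}\pi_{ij}^2.
\]

For (2), fix $p$ with $\beta_p\ne0$. Choose $e^{ck}$ subsets of $S$ whose pairwise symmetric differences have size at least $k/4$. For two of them, say $|T\setminus T'|\ge k/8$. Consider the $p$-sets $I$ with two elements in $T\setminus T'$ and the others outside $S$. There are at least $ck^2N^{p-2}$ of them, and each contributes $16c_I^2$ to $\E(\Delta_T-\Delta_{T'})^2$. So $\E(\Delta_T-\Delta_{T'})^2\ge ck^2/N$, and Sudakov's minoration gives (2).
\end{proof}

\begin{lem}\label{lem:pseudo}
There is $C_0$, depending only on $\xi$ and $\|V''\|_\infty$, such that for each $\eps\in(0,1/2)$, with overwhelming probability, $F_{\sigma^*}(\eps)\le C_0\eps^2\log(1/\eps)$.
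\end{lem}

\begin{proof}
For large constants $C_1,C_2$, put $k=\lceil C_1\eps^2N\rceil$ and $n=\lceil C_2k\log(1/\eps)\rceil$. We show that at most $2n$ sites are soft, so we may assume $2n\le N$. Let $L=\log(eN/n)$, which lies in $[1,4\log(1/\eps)]$. The constants $c,C$ below do not depend on $C_1,C_2$.

Fix $\sigma$. For $|S|\ge n$, let $X_S$ be the average of $\min_{T\subseteq S'}\Delta_T(\sigma)$ over all $k$-subsets $S'$ of $S$. This is a continuous, piecewise linear function of $J$. Each linear piece has the form in Lemma~\ref{lem:Delta}(1), with $\pi_{ij}\le(k/|S|)^2\one\{i,j\in S\}$. Therefore
\begin{equation}\label{eq:XS}
X_S\text{ is }\frac{Ck^2}{|S|\sqrt N}\text{-Lipschitz},\qquad \E X_S\le-\frac{ck^{3/2}}{\sqrt N}.
\end{equation}

Let $\P_\sigma$ be the law of $(J,z)$ given $\sigma^*=\sigma$. It is a Gaussian measure conditioned on a convex set. It is also invariant under the permutations of sites that fix $\sigma$. Call the sets $\{i:\sigma_i=1\}$ and $\{i:\sigma_i=-1\}$ the sign classes of $\sigma$. Say that $\sigma$ is \emph{likely} if $\P(\sigma^*=\sigma)\ge e^{-n}/\binom N{|D|}$, where $D$ is either sign class. Summing over magnetizations shows that $\sigma^*$ is likely with probability at least $1-(N+1)e^{-n}$.

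Let $\sigma$ be likely, and let $D$ be a sign class with $|D|\ge n$. Then $-\log\P(\sigma^*=\sigma)\le2|D|L$. By \eqref{eq:conc} and Jensen's inequality, conditioning on an event of probability $q$ raises the mean of a $1$-Lipschitz function by at most $\sqrt{2\log(1/q)}$. For every $n$-subset $S$ of $D$, permutation invariance and \eqref{eq:XS} thus give
\[
\E_\sigma X_S=\E_\sigma X_D\le-\frac{ck^{3/2}}{\sqrt N}+\frac{Ck^2\sqrt L}{\sqrt{nN}}.
\]
There are at most $e^{nL}$ sets of size $n$. Apply \eqref{eq:conc} under $\P_\sigma$, with a deviation of $2\sqrt{nL}$ times the Lipschitz constant. With $\P_\sigma$-probability at least $1-e^{-n}$, every $n$-subset $S$ of a sign class satisfies
\begin{equation}\label{eq:up}
X_S\le-\frac{k^{3/2}}{\sqrt N}\Big(c-C\sqrt{kL/n}\Big)\le-\frac{k^{3/2}}{\sqrt N}\Big(c-\frac C{\sqrt{C_2}}\Big).
\end{equation}

Suppose that $\sigma^*=\sigma$ and that more than $2n$ sites have $\lambda_i\le\eps$. Then $n$ of them form a subset $S$ of one sign class. For $T\subseteq S$ with $|T|\le k$, minimality gives
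\[
0\le H'(\sigma^T)-H'(\sigma)\le2\eps k+\sqrt{1-\alpha}\,\Delta_T+Ck^2/N.
\]
Since $\eps\le\sqrt{k/(C_1N)}$ and $k/N\le k/n\le2/C_2$, it follows that
\[
X_S\ge-\frac{k^{3/2}}{\sqrt N}\Big(\frac3{\sqrt{C_1}}+\frac C{\sqrt{C_2}}\Big).
\]
This contradicts \eqref{eq:up} when $C_1$ and $C_2$ are large.
\end{proof}

\subsection{From the pseudogap to gapped states}
The logarithm in Lemma~\ref{lem:pseudo} does no harm, because \eqref{eq:crit} is needed at only one scale.

\begin{prop}\label{prop:scale}
Let $\iota>0$ and $0<\eps_0\le1/100$. Suppose that $I_{\sigma^*}(\eps_0)\ge\iota$ with overwhelming probability. Then there is $\gamma>0$ such that, with overwhelming probability,
\[
\frac1N\log\cN(H_N,\gamma,\Omega)\ge\eps_0^2\,\big(\log(1/\eps_0)\big)^{-C}.
\]
The constant $C$ depends only on $\xi$, $\|V''\|_\infty$, $\alpha$ and $\iota$.
\end{prop}

\begin{proof}
Take $K$ from Theorem~\ref{thm:A} with $\kappa=\sqrt{\alpha a}$. Put $\eps_j=2^{-j}\eps_0$, $I_j=I_{\sigma^*}(\eps_j)$ and $f_j=F_{\sigma^*}(\eps_j)/\eps_j^2$. Considering the sites with $\lambda_i\le\eps_j$ shows that
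\[
I_j\ge I_{j-1}+\tfrac34f_j.
\]
Work on the event $I_0\ge\iota$. If \eqref{eq:crit} fails for $\sigma^*$ at each of $\eps_1,\dots,\eps_\ell$, then $Kf_j>I_j$ for $1\le j\le\ell$. Hence
\[
Kf_\ell>I_\ell\ge\Big(1+\frac3{4K}\Big)^\ell\iota.
\]
By Lemma~\ref{lem:pseudo}, $f_\ell\le C_0(\ell+\log(1/\eps_0))$ with overwhelming probability. These two bounds are incompatible for $\ell=\lceil C'\log\log(1/\eps_0)\rceil$ with $C'$ large. So, with overwhelming probability, $\sigma^*$ lies in $\Omega$ and satisfies \eqref{eq:crit} at one of these scales.

Apply Theorem~\ref{thm:A} at each scale, conditionally on $H^0$. With overwhelming probability, $\cN(H',0,\Omega)\ge e^{sN}$ for $s=\iota\eps_\ell^2/K$. By Markov's inequality, this event has conditional probability at least $1/2$ for all $H^0$ outside a set of exponentially small probability. Now apply Theorem~\ref{thm:B} with the mixture $\alpha\xi$ and $s'=s/2$. Since $\eps_\ell\ge\frac12\eps_0(\log(1/\eps_0))^{-C'}$, this proves the claim.
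\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By a union bound, $\max_\sigma|\widehat H^{\mathrm G}(\sigma)|\le CN$ with overwhelming probability. On this event every $\sigma\in\Omega$ has $H_N(\sigma)\le\min H_N+C\sqrt\alpha N$. Fix $\alpha$ with $C\sqrt\alpha\le\eta$.

The local fields of $NV(m)$ are bounded by $\|V'\|_\infty$. By \eqref{eq:max}, there is $B\ge1$ such that, with overwhelming probability, $\sum_i\lambda_i(\sigma^*)\le BN$. At least half of the sites then have $\lambda_i(\sigma^*)\le2B$, so $I_{\sigma^*}(1/100)\ge1/(8B^2)$. Proposition~\ref{prop:scale} gives the first claim. The second follows because $\cN_N\ge1$ always.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By \cite[Corollary 3.2]{MW}, the annealed complexity is asymptotic to $\frac b{\pi a}e^{-h^2/a}$ as $|h|\to\infty$. Markov's inequality gives the upper bound.

For the lower bound, take $\alpha=1/2$ and $\rho=e^{-h^2/(2a)}$. Put $\eps_0=A\rho$, where $A$ is a large constant depending on $\xi$. By \eqref{eq:cov}, the local fields of $H'$ at a fixed $\sigma$ have the joint law of $\sqrt{a'_N}X_i+\omega-h\sigma_i$. Here $a'_N=(a+a_N)/2$, the $X_i$ are standard Gaussians, $\omega$ is centered Gaussian with variance $b_N/2$, and all are independent. Let $f$ be the sum of the two Gaussian densities with means $\pm h$ and variance $a_N'$. Conditioning on $\omega$, as in \cite{MW}, gives
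\[
\E\sum_{\sigma\text{ local minimum of }H'}e^{-NF_\sigma(\eps_0)}=\E\,g(\omega)^N,\qquad
g(\omega)=1+\int_{-\omega}^0f-(1-e^{-1})\int_{-\omega}^{\eps_0-\omega}f.
\]
We claim that $\log g(\omega)-\omega^2/(2b)\le-2\rho^2$ for all $\omega$, if $A$, then $|h|$, then $N$ are large.

On $[-2/|h|,2/|h|]$ we have $c\rho\le f\le C\rho$, with constants depending only on $\xi$. So for $|\omega|\le1/|h|$,
\[
\log g(\omega)-\frac{\omega^2}{2b}\le C\rho|\omega|-\frac{cA\rho^2}2-\frac{\omega^2}{2b}\le\frac{C^2b-cA}2\,\rho^2\le-2\rho^2.
\]
For $1/|h|<|\omega|\le|h|/2$, the left side is at most $e^{-h^2/(8a)}-1/(2bh^2)$. For $|\omega|>|h|/2$, it is at most $\log2-h^2/(8b)$. This proves the claim.

Since $\E e^{N\omega^2/(2b)}\le\sqrt2$, the expected sum above is at most $\sqrt2e^{-2\rho^2N}$. Thus $F_{\sigma^*}(\eps_0)\ge\rho^2$ with overwhelming probability, and then $I_{\sigma^*}(\eps_0)\ge A^{-2}$. Apply Proposition~\ref{prop:scale} with $\iota=A^{-2}$. Its constant does not depend on $h$, and $\log(1/\eps_0)\le h^2/(2a)$.
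\end{proof}

\section{Application II: Slow mixing of Glauber dynamics}\label{sec:slow}

\subsection{Setting and main result}
Let $\mu_\beta\propto e^{-\beta H_N}$ be the Gibbs measure of \eqref{eq:model}. One step of Glauber dynamics picks a uniformly random site and resamples its spin from $\mu_\beta$, given the other spins.

\begin{thm}\label{thm:slow}
For every $\xi$ and $V$ there are $\beta_*,c>0$ such that, with overwhelming probability, the following holds for all $\beta\ge\beta_*$. The transition matrix of Glauber dynamics has at least $e^{cN}$ eigenvalues in $[1-e^{-c\beta N},1]$. In particular, the worst-case mixing time is at least $\frac12e^{c\beta N}$.
\end{thm}

\subsection{Establishing the barriers}
When $p\ge3$, a few flipped spins can interact strongly at an exceptional configuration. We therefore let the radius of the barrier depend on the gapped state.

\begin{lem}\label{lem:barrier}
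For all $\gamma,\delta>0$ there is $\varrho>0$ such that the following holds with overwhelming probability. For every $\gamma$-gapped state $\sigma$ there is an integer $r\in[\varrho N,\delta N]$ such that $H_N(\sigma^T)\ge H_N(\sigma)+\gamma r/2$ whenever $|T|=r$.
\end{lem}

\begin{proof}
We may assume $\delta\le1$ and $4\|V''\|_\infty\delta\le\gamma/4$. By \eqref{eq:Delta}, it suffices to find $r$ such that $\Delta_T(\sigma)\ge-\gamma r/4$ whenever $|T|=r$. Put $r_j=\lfloor2^{-j}\delta N\rfloor$ for $1\le j\le\ell$. If all these radii fail for some $\sigma$, there are sets $T_j$ of size $r_j$ with
\[
\sum_{j=1}^\ell\frac{\Delta_{T_j}(\sigma)}{r_j}<-\frac{\gamma\ell}4.
\]
By Lemma~\ref{lem:Delta}(1), the variance of this sum is at most
\[
\frac CN\sum_{j,j'}\frac{|T_j\cap T_{j'}|^2}{r_jr_{j'}}\le\frac CN\sum_{j,j'}2^{-|j-j'|}\le\frac{3C\ell}N.
\]
So each choice of $\sigma,T_1,\dots,T_\ell$ has probability at most $e^{-c\gamma^2\ell N}$. The number of choices is $2^N\prod_j\binom N{r_j}\le e^{C'N}$, with $C'$ independent of $\ell$. Take $\ell$ large and $\varrho=2^{-\ell-1}\delta$.
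\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Theorem~\ref{thm:main} provides $e^{sN}$ $\gamma$-gapped states. For small $\delta$, we can greedily choose $e^{sN/2}$ of them at pairwise Hamming distances greater than $3\delta N$. Around each chosen $\sigma$, let $B_\sigma$ be the closed ball with the radius given by Lemma~\ref{lem:barrier}. These balls are disjoint and not adjacent.

The chain can leave $B_\sigma$ only from its boundary sphere. For $\beta\ge4/(\gamma\varrho)$, the mass of this sphere is at most
\[
2^Ne^{-\beta\gamma\varrho N/2}\mu_\beta(\sigma)\le e^{-\beta\gamma\varrho N/4}\mu_\beta(B_\sigma).
\]
Hence every linear combination $f$ of the indicators of the balls has Dirichlet form at most $e^{-\beta\gamma\varrho N/4}\mu_\beta(f^2)$. The min-max principle gives the claim on eigenvalues. The claim on mixing follows from $t_{\mathrm{mix}}\ge(t_{\mathrm{rel}}-1)\log2$, where $t_{\mathrm{rel}}$ is the relaxation time \cite[Theorem 12.5]{LP}.
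\end{proof}

\section{Application III: Disorder persistence}\label{sec:persist}

\subsection{Setting and main result}
Following \cite{MW}, let $\widehat H^{\mathrm G}$ be an independent copy of $\HG$, and set
\[
H_{t,N}=e^{-t}\HG+\sqrt{1-e^{-2t}}\,\widehat H^{\mathrm G}+NV(m),\qquad t\ge0.
\]

\begin{thm}\label{thm:persist}
For every $\xi$ and $V$ there are $\gamma,c,t_0>0$ such that, with overwhelming probability, at least $e^{cN}$ configurations are $\gamma$-gapped for $H_{t,N}$ simultaneously for all $t\in[0,t_0]$.
\end{thm}

For the pure $2$-spin and $3$-spin models in zero field, \cite[Corollary 4.4]{MW} bounds the persistence time of local minima above by a constant. Theorem~\ref{thm:persist} shows that this time is of order one. It does not decide whether the persistence time is infinite for $p\ge4$.

\subsection{Establishing persistence}
\begin{proof}[Proof of Theorem~\ref{thm:persist}]
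By Theorem~\ref{thm:main}, there are $\gamma,c>0$ such that the set $\Omega$ of $2\gamma$-gapped states of $H_{0,N}$ has size at least $e^{3cN}$, with overwhelming probability. Condition on such an $H_{0,N}$, and let $\widehat G$ be the local fields of $\widehat H^{\mathrm G}$.

We apply Proposition~\ref{prop:hard} with $s'=c$, $s=2c$, $\Lambda=\Lambda_0$ and $\lambda^0_i(\sigma)=L$ for a large constant $L$. By Jensen's inequality and $v(y)\le e^y$,
\[
\E\log Z_{\Lambda,-r_0}(\widehat G)\ge\log|\Omega|-Ne^{-\Lambda L+\Lambda^2a/2}\ge2cN.
\]
So, with overwhelming probability, at least $e^{cN}$ states $\sigma\in\Omega$ have $\min_i\widehat G_i(\sigma)\ge-L$. Since
\[
H_{t,N}=e^{-t}H_{0,N}+(1-e^{-t})NV(m)+\sqrt{1-e^{-2t}}\,\widehat H^{\mathrm G},
\]
the local fields of $H_{t,N}$ at these states are at least $e^{-t}\gamma-t\|V'\|_\infty-\sqrt{2t}\,L$. This is at least $\gamma/2$ for all $t\le t_0$ if $t_0$ is small.
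\end{proof}

\end{document}
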